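\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\bk}{\pmb{\varkappa}}
\newcommand{\bv}{\pmb{\vartheta}}
\newcommand{\bz}{\pmb{\zeta}}
\newcommand{\be}{\pmb{\eta}}
\newcommand{\bl}{\pmb{\lambda}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[The nonadapted It\^o formula]{A quotient representation of kernels
and the nonadapted It\^o formula in Fock scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Belavkin's theorem on the $\star$-algebra of
relatively bounded kernels and the nonadapted quantum stochastic (QS) It\^o
formula. The kernels are written as matrices with finite rows, and their Fock
representation is shown to be a quotient of the matrix action. Its
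multiplicativity is thus obtained without approximating the kernels and
without expanding a product of two integrals. The norm estimate is derived
from one Schwarz inequality, and all the QS differentials from one
telescoping sum.
\end{abstract}
\maketitle

\section{Introduction}

The QS It\^o formula of Hudson and Parthasarathy [1] describes products of
adapted integrals in Fock space. The calculus of Maassen, Lindsay and Meyer
[2--4] describes products of operators by means of their kernels. Belavkin
[5] connected the two without any adaptedness assumption. His main result,
Theorem~2 of [5], says that the relatively bounded operator-valued kernels $T$
form a $\star$-algebra, that this algebra is represented in the Fock scale by
continuous operators $\epsilon(T)$, and that the corresponding processes obey
a nonadapted It\^o formula. The results of [5] on evolution and Langevin
equations are applications of it. The theory is presented again in [6--8],
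and another approach to noncausal calculus is due to Lindsay [9].

Here we prove the whole of this theorem, with the same constants, starting
from the following observation. Kernels act by finite sums on functions
$b(\sigma,\omega)$ of two finite sets, and this action is ordinary matrix
multiplication. If $Q$ denotes integration over $\sigma$, then
\begin{equation}\label{key}
QT=\epsilon(T)Q .
\end{equation}
This identity involves only one kernel, and its proof is one change of
variables. Since $Q$ is onto, $\epsilon$ is a quotient of a representation,
and so is multiplicative.

In [5] multiplicativity is computed for product kernels on exponential
vectors and then extended by a density assertion, which needs repair (see the
end of Section~3). The other known method is the direct one of the kernel
calculus, which as we recall is the one followed in [7,\,8]. There one expands
the product of two kernel integrals, intersects two partitions, and regroups an
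integral over eight sets. Identity \eqref{key} replaces both arguments. The
matrix form also gives associativity, the norm inequality for products and the
Leibniz rule without any distinction of cases. Moreover, we do not need the
general theorem on continuity and differentiability of multiple integrals in
mixed $L^1$--$L^2$--$L^\infty$ norms [5, Theorem~1], on which the treatments
in [5,\,8] rest.

Several ingredients are not new. The closest earlier construction is
Belavkin's action of kernels on functions of three sets, formula (4.3) of [5],
of which $\epsilon(T)=J^\star\mathbf TJ$ is a compression in an indefinite
metric. Our action is its restriction to functions independent of the third
set. What we add is that on these functions the compression becomes the
intertwining \eqref{key}, which fails on the whole space. The passage from QS
integrals to finite sums of kernels, and the reading of QS derivatives as
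jumps, are taken from [5]. The matrices belong to an incidence algebra in the
sense of Rota [10], and the estimate is an instance of Schur's test. No
result of the papers cited is assumed.

\section{Kernels and nonadapted QS integrals}

Let $X$ be a Borel space with a $\sigma$-finite measure $\dd x$ and a
measurable time $t\colon X\to\mathbb R_+$ whose level sets are null. (This
follows from the absolute continuity assumed in [5].) Put
$X^t=\{x:t(x)<t\}$. A \emph{chain} is a finite subset of $X$ whose points have
different times. The chains carry the measure $\dd\omega$ which is
$\dd x_1\cdots\dd x_n$ on $t(x_1)<\dots<t(x_n)$ and has mass $1$ at
$\emptyset$. Thus
$\int\prod_{x\in\omega}f(x)\,\dd\omega=\exp\int f(x)\,\dd x$ for $f\ge0$.
We use the standard sum--integral formula
\begin{equation}\label{si}
\int\sum_{\omega_1\sqcup\dots\sqcup\omega_k=\omega}
f(\omega_1,\dots,\omega_k)\,\dd\omega
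=\idotsint f(\omega_1,\dots,\omega_k)\,\dd\omega_1\cdots\dd\omega_k
\end{equation}
for nonnegative or absolutely integrable $f$. It holds because the integral
over chains of $n$ points is $\frac1{n!}\int_{X^n}$, and such a chain has
$n!/(n_1!\cdots n_k!)$ ordered partitions into parts of sizes
$n_1,\dots,n_k$.

Let $\cH$ be a Hilbert space, let $\cE(x)$ be a measurable field of Hilbert
spaces, and put $\cH(\omega)=\cH\otimes\bigotimes_{x\in\omega}\cE(x)$. The
Fock scale consists of the spaces $\cG(\xi)$, $\xi>0$, of measurable functions
$a(\omega)\in\cH(\omega)$ with
\[
\|a\|^2(\xi)=\int\xi^{|\omega|}\|a(\omega)\|^2\,\dd\omega<\infty .
\]
Let $\cG^+$ be their intersection and $\cG_-$ their union. By \eqref{si} and
the binomial formula,
\begin{equation}\label{iso}
\iint\delta^{|\vartheta|}p^{|\omega|}\|a(\vartheta\sqcup\omega)\|^2\,
\dd\vartheta\,\dd\omega=\|a\|^2(\delta+p).
\end{equation}
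So if $a\in\cG(\xi)$, the point derivative
$\dot a(\vartheta)=a(\vartheta\sqcup\cdot)$ has finite norm
$\|\cdot\|(p)$ for $p<\xi$ and almost all $\vartheta$.

A \emph{table} is a partition of a chain into four parts. We write
\[
\bk=\begin{pmatrix}\varkappa^-_0&\varkappa^-_+\\
\varkappa^0_0&\varkappa^0_+\end{pmatrix},\qquad
\varkappa^-=\varkappa^-_0\sqcup\varkappa^-_+,\quad
\varkappa^0=\varkappa^0_0\sqcup\varkappa^0_+,\quad
\varkappa_0=\varkappa^-_0\sqcup\varkappa^0_0 .
\]
Unions, differences and inclusions of tables are taken entrywise. The table
$\mathbf x^\mu_\nu$ has the single point $x$, in the place $(\mu,\nu)$. The
measure $\dd\bk$ is the product of the four chain measures, and we abbreviate
\[
\int_{\varkappa^0=\omega}f(\bk)\,\dd\bk
=\sum_{\varkappa^0_0\sqcup\varkappa^0_+=\omega}\iint f(\bk)\,
\dd\varkappa^-_0\,\dd\varkappa^-_+ .
\]
By \eqref{si}, integrating this over $\omega$ gives $\int f(\bk)\,\dd\bk$.

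A \emph{kernel} is a function $T$ on tables whose values are bounded operators
$T(\bk)\colon\cH(\varkappa_0)\to\cH(\varkappa^0)$. It is assumed strongly
measurable, together with its adjoint. It defines the operator
\begin{equation}\label{eps}
[\epsilon(T)a](\omega)=\int_{\varkappa^0=\omega}T(\bk)a(\varkappa_0)\,\dd\bk .
\end{equation}
We also allow fixed extra tensor factors, such as $\cE(x)$, in the domain or
range of a kernel. Such a kernel is a block of an ordinary one over a larger
$\cH$, so it needs no separate treatment.

Order the indices by $-<0<+$. A \emph{weight} is a matrix of nonnegative
functions on $X$ of the form
\[
\bz=\begin{bmatrix}1&\zeta^-_0&\zeta^-_+\\0&\zeta^0_0&\zeta^0_+\\0&0&1
\end{bmatrix},\qquad
\zeta^-_+\in L^1,\quad\zeta^-_0,\zeta^0_+\in L^2,\quad\zeta^0_0\in L^\infty .
\]
The pointwise matrix product of two weights is a weight. For any four
functions $\zeta^\mu_\nu$, with $\mu\in\{-,0\}$ and $\nu\in\{0,+\}$, put
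\[
\bz^\otimes(\bk)=\prod_{\mu,\nu}\prod_{x\in\varkappa^\mu_\nu}\zeta^\mu_\nu(x).
\]
Let $\|T\|(\bz)$ be the least $c$ such that $\|T(\bk)\|\le c\,\bz^\otimes(\bk)$
almost everywhere. It can only decrease when $\bz$ is enlarged. The kernels
for which it is finite for some weight are called \emph{relatively bounded}.
They form a linear space $\mathcal U$.

The multiple QS integral of an operator-valued function $B$ on tables is
\begin{equation}\label{Lam}
[\Lambda_{[0,t)}(B)a](\omega)=\sum_{\upsilon\subseteq\omega}
\int_{\vartheta^0=\upsilon}1(\bv\subset X^t)\,
[B(\bv)\dot a(\vartheta_0)](\omega\setminus\upsilon)\,\dd\bv .
\end{equation}
The single integral $\Lambda^t(\mathbf D)$ is the case in which
$B(\mathbf x^\mu_\nu)=D^\mu_\nu(x)$ and $B=0$ on all other tables. We call
$\mathbf D$ \emph{QS integrable} if for each $t$ there are $\xi^+,\xi_-$ such
that the norms of $D^-_+(x)$, $D^-_0(x)$, $D^0_+(x)$, $D^0_0(x)$, taken from
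$\|\cdot\|(\xi^+)$ to $\|\cdot\|(\xi_-)$, are dominated on $X^t$ by functions
in $L^1,L^2,L^2,L^\infty$ respectively. The notation
$\dd U=\dd\Lambda(\mathbf D)$ means that $\mathbf D$ is QS integrable and
$U^t=U^0+\Lambda^t(\mathbf D)$ for all $t$.

\section{The kernel algebra and the It\^o formula}

The product of two kernels is
\begin{equation}\label{prod}
(S\cdot T)(\bk)=\sum
S\begin{pmatrix}\alpha\sqcup\gamma&\gamma'\\
\varkappa^0_0\sqcup\beta&\beta'\end{pmatrix}
T\begin{pmatrix}\alpha'&\gamma''\\
\varkappa^0_0\sqcup\alpha&\beta\sqcup\gamma\end{pmatrix},
\end{equation}
summed over the partitions $\varkappa^-_0=\alpha\sqcup\alpha'$,
$\varkappa^0_+=\beta\sqcup\beta'$ and
$\varkappa^-_+=\gamma\sqcup\gamma'\sqcup\gamma''$. This is formula (2.5) of [5]
with the parts renamed. The unit kernel $I$ is the identity operator on tables
with no points outside $\varkappa^0_0$, and zero on the others. The involution
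is $T^\star(\bk)=T(\bk^\star)^*$, where $\bk^\star$ is $\bk$ with
$\varkappa^-_0$ and $\varkappa^0_+$ interchanged. For $3\times3$ matrices put
$(\mathbf A^\star)^\mu_\nu=(A^{-\nu}_{-\mu})^*$, that is,
$\mathbf A^\star=\mathbf g\mathbf A^*\mathbf g$ with $\mathbf g$ the
antidiagonal unit matrix. If the entries are kernels, $*$ is replaced here by
$\star$.

The point derivative $\nabla_xT$ is the upper triangular matrix of kernels
with entries
\[
(\nabla_xT)^-_-=(\nabla_xT)^+_+=T,\qquad
(\nabla_xT)^\mu_\nu=T(\mathbf x^\mu_\nu\sqcup\cdot)\quad(\mu\ne+,\ \nu\ne-).
\]
They are considered on tables having no point at time $t(x)$, which is
almost all tables. The map $\epsilon$ is applied to such matrices entrywise.

\begin{theorem}[Belavkin]
\textup{(i)} Let $\|T\|(\bz)<\infty$, $r=\|\zeta^0_0\|_\infty$ and
$\xi^+>r^2\xi_-$. Take any $0<\delta\le\min(\xi^+,\xi_-^{-1})$ with
$(\xi^+-\delta)(\xi_-^{-1}-\delta)\ge r^2$. Then for $a\in\cG(\xi^+)$
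\begin{equation}\label{est}
\|\epsilon(T)a\|(\xi_-)\le
\exp\Big\{\|\zeta^-_+\|_1+
\frac{\|\zeta^-_0\|_2^2+\|\zeta^0_+\|_2^2}{2\delta}\Big\}
\|T\|(\bz)\,\|a\|(\xi^+).
\end{equation}
In particular $\epsilon(T)$ preserves $\cG^+$ and $\cG_-$. Its formal adjoint
for the scalar product of $\cG(1)$ is $\epsilon(T)^*=\epsilon(T^\star)$, which
satisfies the same estimate.

\textup{(ii)} The space $\mathcal U$ is a unital $\star$-algebra, with
\[
\|T^\star\|(\bz)=\|T\|(\bz^\star),\qquad
\|S\cdot T\|(\be\bz)\le\|S\|(\be)\,\|T\|(\bz).
\]
The operator $\epsilon(I)$ is the identity, and
$\epsilon(S\cdot T)=\epsilon(S)\epsilon(T)$ on $\cG_-$. In particular
$\epsilon(T)^*\epsilon(T)$ is continuous from $\cG(\xi^+)$ to $\cG(\xi_-)$
when $\xi^+>r^4\xi_-$.

\textup{(iii)} Let $B(\bv)=\epsilon(L(\bv,\cdot))$, where the kernels
$L(\bv,\bk)\colon\cH(\vartheta_0\sqcup\varkappa_0)\to
\cH(\vartheta^0\sqcup\varkappa^0)$ are jointly measurable and
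$\|L(\bv,\cdot)\|(\be)\le c\,\bl^\otimes(\bv)$. Here $\be$ is a weight, and
$\bl$ is a nonnegative matrix function such that $\bz_t=\be+1_{X^t}\bl$ is a
weight for every $t$. Then $U^t=\Lambda_{[0,t)}(B)$ equals $\epsilon(T^t)$,
where
\begin{equation}\label{N}
T^t(\bk)=N_{[0,t)}(L)(\bk)
=\sum_{\bv\subseteq\bk,\ \bv\subset X^t}L(\bv,\bk\setminus\bv),
\qquad\|T^t\|(\bz_t)\le c .
\end{equation}

\textup{(iv)} For this process put $T^{s]}(\bk)=\lim_{t\downarrow s}T^t(\bk)$
and
\[
\mathbf U(x)=\epsilon(\nabla_xT^{t(x)}),\qquad
\mathbf G(x)=\epsilon(\nabla_xT^{t(x)]}).
\]
Let $D^\mu_\nu(x)=\Lambda_{[0,t(x))}(B(\mathbf x^\mu_\nu\sqcup\cdot))$ for
$\mu\ne+$, $\nu\ne-$, the other entries of $\mathbf D$ being zero. Then
$\mathbf D=\mathbf G-\mathbf U$, $\dd U=\dd\Lambda(\mathbf D)$,
$\dd U^*=\dd\Lambda(\mathbf D^\star)$, and
\begin{equation}\label{ito}
\dd(U^*U)=\dd\Lambda(\mathbf G^\star\mathbf G-\mathbf U^\star\mathbf U)
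=\dd\Lambda(\mathbf U^\star\mathbf D+\mathbf D^\star\mathbf U
+\mathbf D^\star\mathbf D).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{si}, the chains having a subchain in a given null set form a null
set. Hence a change of the kernels on null sets affects \eqref{prod} and
\eqref{N} only on a null set, which does not depend on $t$. We may therefore
set each given kernel to zero where its assumed bound fails, and suppose that
the bounds hold everywhere. We write $|a|$ for the scalar function
$\|a(\cdot)\|$.

\smallskip
(i) \emph{The estimate.} Put $p=\xi^+-\delta$, $q=\xi_-^{-1}-\delta$, and
arrange two quadruples of functions like tables:
\[
\mathbf u=\begin{pmatrix}(\zeta^-_0)^2/\delta&\zeta^-_+\\q&\delta\end{pmatrix},
\qquad
\mathbf v=\begin{pmatrix}\delta&\zeta^-_+\\p&(\zeta^0_+)^2/\delta\end{pmatrix}.
\]
Since $(\zeta^\mu_\nu)^2\le u^\mu_\nu v^\mu_\nu$ almost everywhere, the Schwarz
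inequality gives, for almost all $\omega$,
\[
[\epsilon(\bz^\otimes)|a|](\omega)^2\le
\int_{\varkappa^0=\omega}\mathbf u^\otimes(\bk)\,\dd\bk\;
\int_{\varkappa^0=\omega}\mathbf v^\otimes(\bk)\|a(\varkappa_0)\|^2\,\dd\bk .
\]
The first factor equals $e^{\|u^-_0\|_1+\|u^-_+\|_1}\xi_-^{-|\omega|}$. By
\eqref{iso}, the integral of the second factor over $\omega$ equals
$e^{\|v^0_+\|_1+\|v^-_+\|_1}\|a\|^2(\xi^+)$. Multiplying by $\xi_-^{|\omega|}$
and integrating, we obtain \eqref{est} for the scalar majorant
$\|T\|(\bz)\,\epsilon(\bz^\otimes)|a|$. So \eqref{eps} converges absolutely for
almost all $\omega$, and \eqref{est} holds.

For $a'\in\cG(1/\xi_-)$ we then have the absolutely convergent integral
\[
\langle a'|\epsilon(T)a\rangle
=\int\langle a'(\varkappa^0)|T(\bk)a(\varkappa_0)\rangle\,\dd\bk .
\]
The substitution $\bk\mapsto\bk^\star$ preserves the measure and interchanges
$\varkappa^0$ with $\varkappa_0$, so this is
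$\langle\epsilon(T^\star)a'|a\rangle$. The same substitution gives
$\|T^\star\|(\bz^\star)=\|T\|(\bz)$, and thus \eqref{est} for $T^\star$.

\smallskip
(ii) \emph{Kernels as matrices.} A \emph{configuration} is a map
$i\colon X\to\{-,0,+\}$ equal to $+$ outside some chain. We identify it with
the pair $(\sigma,\omega)=(i^{-1}(-),i^{-1}(0))$. If $i\le j$ pointwise, let
$[i,j]$ be the table with entries $\{x:i(x)=\mu,\ j(x)=\nu\}$. Every table
$\bk$ arises in this way, from $i=(\varkappa^-,\varkappa^0)$ and
$j=(\emptyset,\varkappa_0)$. So a kernel is determined by its matrix
\[
T_{ij}=T([i,j])\ \text{ if }i\le j,\qquad T_{ij}=0\ \text{ otherwise}.
\]
Each row has finitely many nonzero entries, and $I$ gives the unit matrix.

Formula \eqref{prod} says that
\begin{equation}\label{mat}
(S\cdot T)_{ik}=\sum_jS_{ij}T_{jk}.
\end{equation}
Indeed, both sides vanish unless $i\le k$. If $[i,k]=\bk$, a configuration $j$
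between $i$ and $k$ takes the values $-,0$ on $\varkappa^-_0$, the values $0,+$
on $\varkappa^0_+$ and any values on $\varkappa^-_+$, and is determined
elsewhere. Let $\alpha,\beta,\gamma$ be the parts of these three chains where
$j=0$, and let $\gamma',\gamma''$ be the parts of $\varkappa^-_+$ where $j=+$
and $j=-$. Then $[i,j]$ and $[j,k]$ are the two tables in \eqref{prod}.

Hence the product is associative with unit $I$. The matrix of $\bz^\otimes$ is
$\prod_x\zeta^{i(x)}_{j(x)}(x)$, so
$\be^\otimes\cdot\bz^\otimes=(\be\bz)^\otimes$ by the distributive law. This
gives the norm inequality. The identity $(S\cdot T)^\star=T^\star\cdot S^\star$
is the symmetry $\alpha\leftrightarrow\beta$, $\alpha'\leftrightarrow\beta'$,
$\gamma'\leftrightarrow\gamma''$ of \eqref{prod}.

\emph{The quotient.} For measurable functions
$b(\sigma,\omega)\in\cH(\omega)$ on configurations put
\[
[Tb](i)=\sum_jT_{ij}b(j),\qquad[Qb](\omega)=\int b(\sigma,\omega)\,\dd\sigma .
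\]
The configurations $j\ge(\sigma,\omega)$ correspond one to one to the tables
with $\varkappa^0=\omega$ and $\varkappa^-\subseteq\sigma$, by
$j=(\sigma\setminus\varkappa^-,\varkappa_0)$. Therefore \eqref{si} gives
\begin{align*}
[QTb](\omega)
&=\sum_{\varkappa^0_0\sqcup\varkappa^0_+=\omega}\int
\sum_{\varkappa^-_0\sqcup\varkappa^-_+\sqcup\sigma'=\sigma}
T(\bk)\,b(\sigma',\varkappa_0)\,\dd\sigma\\
&=\int_{\varkappa^0=\omega}T(\bk)\int b(\sigma',\varkappa_0)\,\dd\sigma'\,\dd\bk
=[\epsilon(T)Qb](\omega).
\end{align*}
This is \eqref{key}. To justify it, let $\mathcal M$ be the space of those $b$
for which $Q|b|$ has finite norm $\|\cdot\|(\xi)$ for some $\xi$. The
computation is always valid for nonnegative scalar functions, so
$Q\bz^\otimes|b|=\epsilon(\bz^\otimes)Q|b|$. If $b\in\mathcal M$, this function
has a finite norm by (i). It follows that $Tb\in\mathcal M$, and that the
integrals above converge absolutely for almost all $\omega$.

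Every $a\in\cG_-$ equals $Qb$ for some $b\in\mathcal M$: take
$b(\emptyset,\omega)=a(\omega)$ and $b(\sigma,\omega)=0$ for
$\sigma\ne\emptyset$. Thus $\epsilon(I)a=a$ and
\[
\epsilon(S)\epsilon(T)a=\epsilon(S)QTb=QS(Tb)=Q(S\cdot T)b
=\epsilon(S\cdot T)a .
\]

\smallskip
(iii) \emph{Integrals as sums.} The bound in \eqref{N} is the binomial formula
\[
\sum_{\bv\subseteq\bk}(1_{X^t}\bl)^\otimes(\bv)\,\be^\otimes(\bk\setminus\bv)
=\bz_t^\otimes(\bk).
\]
Insert \eqref{N} into \eqref{eps} and apply \eqref{si} to each of the two
upper entries of the table. For $a\in\cG_-$ this gives
\[
[\epsilon(T^t)a](\omega)=\sum_{\upsilon\subseteq\omega}
\int_{\vartheta^0=\upsilon}1(\bv\subset X^t)
\int_{\varkappa^0=\omega\setminus\upsilon}
L(\bv,\bk)\,a(\vartheta_0\sqcup\varkappa_0)\,\dd\bk\,\dd\bv .
\]
The integrals converge absolutely for almost all $\omega$, being dominated by
$c\,\epsilon(\bz_t^\otimes)|a|$. The inner one is
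$[B(\bv)\dot a(\vartheta_0)](\omega\setminus\upsilon)$, so we have obtained
\eqref{Lam}.

\smallskip
(iv) \emph{Differentials.} Fix $x$. For a configuration $i$ equal to $+$ at all
points of time $t(x)$, let $i_\mu$ be $i$ with its value at $x$ set to $\mu$.
The matrix of $(\nabla_xT)^\mu_\nu$ is then the block $(T_{i_\mu k_\nu})_{i,k}$
of the matrix of $T$. Block multiplication in \eqref{mat}, and the definition
of $\star$, give
\begin{equation}\label{leib}
\nabla_x(S\cdot T)=\nabla_xS\cdot\nabla_xT,\qquad
\nabla_x(T^\star)=(\nabla_xT)^\star .
\end{equation}

Call a family of kernels $R^t$ a \emph{step process} if it has two properties:
\begin{itemize}
\item[(a)] $R^t(\bk)$ depends on $t$ only through the set of points of $\bk$
lying in $X^t$;
\item[(b)] for each $t$ there are a constant $c$ and a weight $\bz$ with
$\|R^s(\bk)\|\le c\,\bz^\otimes(\bk)$ for all $s\le t$ and all $\bk$.
\end{itemize}
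By (a), $R^t(\bk)$ is a left-continuous step function of $t$, and so is
jointly measurable. Step processes form a $\star$-algebra: products satisfy (b)
by (ii), and (a) because the tables in \eqref{prod} consist of points of $\bk$.
By \eqref{leib}, (i) and (ii), the maps
\[
R\mapsto\mathbf U_R(x)=\epsilon(\nabla_xR^{t(x)}),\qquad
R\mapsto\mathbf G_R(x)=\epsilon(\nabla_xR^{t(x)]})
\]
are $\star$-homomorphisms. Their two corner diagonal entries agree, since
$R^{s]}=R^s$ on tables with no point at time $s$.

A step function is its initial value plus the sum of its jumps. Thus
$R^t-R^0=N_{[0,t)}(C)$, where
\[
C(\mathbf x^\mu_\nu,\bk)=(R^{t(x)]}-R^{t(x)})(\mathbf x^\mu_\nu\sqcup\bk)
\quad\text{for }x\in X^t,
\]
and $C(\bv,\cdot)=0$ for all other $\bv$. By (b),
$\|C(\mathbf x^\mu_\nu,\cdot)\|(\bz)\le2c\,\zeta^\mu_\nu(x)$. So
$\mathbf G_R-\mathbf U_R$ is QS integrable by (i), and (iii) applied to $C$
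gives
\begin{equation}\label{NL}
\dd\,\epsilon(R)=\dd\Lambda(\mathbf G_R-\mathbf U_R).
\end{equation}

By \eqref{N}, $T^t$ is a step process. Its jump at $t(x)$ consists of those
terms of \eqref{N} in which $\bv$ contains $x$. For $R=T$ we therefore have
\[
C(\mathbf x^\mu_\nu,\cdot)=N_{[0,t(x))}\big(L(\mathbf x^\mu_\nu\sqcup\cdot,\cdot)\big),
\]
and (iii) shows that $\mathbf G-\mathbf U=\mathbf D$. The three differentials
in (iv) are now \eqref{NL} for $R=T$, $R=T^\star$ and $R=T^\star\cdot T$. The
last expression in \eqref{ito} comes from $\mathbf G=\mathbf U+\mathbf D$.
\end{proof}

\begin{corollary}
If $U_1,\dots,U_n$ are processes as in \textup{(iii)} and $f$ is a polynomial
in $n$ noncommuting variables, then
\[
\dd f(U_1,\dots,U_n)=\dd\Lambda\big(f(\mathbf G_1,\dots,\mathbf G_n)
-f(\mathbf U_1,\dots,\mathbf U_n)\big).
\]
\end{corollary}

Indeed, this is \eqref{NL} for the step process $R=f(T_1,\dots,T_n)$. It is the
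polynomial case of the functional formula (3.2) of [5].

\smallskip
Our statement differs from the printed text of [5, Theorem~2] in three points
of reading. First, the metric $\mathbf g$ is the antidiagonal one of formula
(2.6) there; the last line of that theorem misprints it as diagonal. Second,
the local integrability of $\bl$ is left implicit there. Third, the term
``$\zeta$-bounded'' is taken in the sense $\xi^+>r^2\xi_-$, which is what the
proof in [5] establishes. The square is missing from the definition preceding
that theorem, and it cannot be dropped: for the kernel
$T(\bk)=r^{|\varkappa^0_0|}I(\bk)$ one has
$\|\epsilon(T)a\|(\xi_-)=\|a\|(r^2\xi_-)$.

Finally we explain the remark on density made in the introduction. The proof
in [5] asserts that the product kernels span a dense subspace of $\mathcal U$
in the inductive topology of the norms $\|\cdot\|(\bz)$. Take $X=\mathbb R_+$
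and $\cH=\cE(x)=\mathbb C$, and restrict kernels to the tables whose only
nonempty entry is $\varkappa^0_0=\{x,y\}$. This maps $\mathcal U$ continuously
into $L^\infty(\mathbb R_+^2)$, and the image contains the indicator of
$|x-y|<1$. Product kernels go to multiples of functions $f(x)f(y)$ with $f$
bounded. Their linear combinations are uniform limits of functions constant on
the rectangles of a finite measurable partition of $\mathbb R_+$. Some cell $A$
of such a partition has infinite measure, and on $A\times A$ the indicator
takes both its values on sets of positive measure. Its distance from those
combinations is therefore at least $1/2$. A proof through product kernels thus
requires a further approximation argument in a weaker topology, which
\eqref{key} makes unnecessary.

\section{References}

\begin{enumerate}
\item Hudson R.L., Parthasarathy K.R., \textit{Quantum Ito's formula and
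stochastic evolutions}, Comm. Math. Phys. \textbf{93} (1984), 301--323.

\item Maassen H., \textit{Quantum Markov processes on Fock space described by
integral kernels}, in: Quantum Probability and Applications II, Lecture Notes
in Math. \textbf{1136}, Springer, 1985.

\item Lindsay J.M., Maassen H., \textit{An integral kernel approach to noise},
in: Quantum Probability and Applications III, Lecture Notes in Math.
\textbf{1303}, Springer, 1988, 192--208.

\item Meyer P.-A., \textit{Quantum Probability for Probabilists}, Lecture Notes
in Math. \textbf{1538}, Springer, 1993.

\item Belavkin V.P., \textit{A nonadapted stochastic calculus and non
stationary evolution in Fock scale}, in: Quantum Probability and Related Topics
\textbf{6}, World Scientific, 1991, 137--179; arXiv:math/0512509.

\item Belavkin V.P., \textit{A quantum nonadapted It\^o formula and stochastic
analysis in Fock scale}, J. Funct. Anal. \textbf{102} (1991), 414--447;
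arXiv:math-ph/0512076.

\item Belavkin V.P., \textit{Chaotic states and stochastic integration in
quantum systems}, Russian Math. Surveys \textbf{47}:1 (1992), 53--116;
arXiv:math/0512265.

\item Belavkin V.P., Brown M.F., \textit{Multiple Q-adapted integrals and It\^o
formula of noncommutative stochastic calculus in Fock space},
arXiv:1112.0159 (2011).

\item Lindsay J.M., \textit{Quantum and non-causal stochastic calculus},
Probab. Theory Related Fields \textbf{97} (1993), 65--80.

\item Rota G.-C., \textit{On the foundations of combinatorial theory I. Theory
of M\"obius functions}, Z. Wahrsch. Verw. Gebiete \textbf{2} (1964), 340--368.
\end{enumerate}

\end{document}
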